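# Walls of Marginal Stability and the Duality Images of Quarks and W Bosons in Conformal $\mathcal N=2$ SQCD

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study which duality images of the quarks and W bosons occur in the BPS spectrum of $SU(N)$ SQCD with $2N$ massless flavors, on the $\mathbf Z_N$ symmetric surface of the Coulomb branch. For every $N\ge3$ infinitely many walls of marginal stability cross this surface, and the spectrum at a fixed coupling is never duality invariant. Duality nevertheless passes two exact tests. The dual quarks are semi-classical monopoles which survive to the self-dual coupling. The duals of the lightest W bosons are absent at weak coupling, and form with the predicted spin on a circle in the coupling plane. We list all images of these particles that exist at weak coupling. For $SU(3)$ we find, at every coupling, the complete spectrum of states with parallel electric and magnetic charges. The main tool is a mass bound for string webs.

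## 1. Introduction

The $\mathcal N=2$ theory with gauge group $SU(N)$ and $2N$ massless flavors has an exactly marginal coupling, on which a duality group acts. For $N=2$ the BPS spectrum does not depend on the coupling, so every duality image of a quark or W boson must be present at weak coupling [2].

Aharony and Yankielowicz [1] looked for the corresponding statement in higher rank. They singled out the surface $\mathcal M$ in moduli space on which only $\langle{\rm Tr}\,\Phi^N\rangle$ is non-zero. They argued that for $SU(3)$ no wall of marginal stability meets $\mathcal M$, so that the semi-classical spectrum there should be self-dual, and they left open whether the same holds for all $N$. The size of the relevant monopole moduli spaces prevented them from completing the test.

The duality group itself is now well understood. Its action on the charges and the exact couplings along $\mathcal M$ were found in [3,4], and the strongly coupled limits were identified in [5,6]. These results do not say which charges are populated. Cederwall and Holm [7] found no sign of self-duality in semi-classical $SU(3)$ spectra for a real Higgs field, which lies off $\mathcal M$. Ferrari [8] stressed, for $SU(2)$ with masses, that in the presence of walls a self-dual theory need not have a self-dual spectrum. Weakly coupled dyons whose magnetic charge is a root were described in [9,10].

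The work closest to ours in method is that of Hollands and Neitzke [12], continued by Kidwai and Tahar [13]. They applied spectral networks [11] to a flat cone metric describing the $E_6$ theory, which has no marginal coupling. To our knowledge, the test proposed in [1] has not been carried out.

In this paper we carry it out. Set
$$\zeta=e^{2\pi i/N},\qquad s=\sin\frac\pi N,\qquad c=\cos\frac\pi N .$$
Let $\tau$ be the effective coupling on $\mathcal M$, normalized so that the dualities are $S:\tau\to-1/\tau$ and $T:\tau\to\tau+2s$, and let $t={\rm Im}\,\tau$. The half-plane $t>c$ contains a fundamental domain. For all $N\geq3$ we find the following.

1. For $t>c$ the purely electric spectrum is exactly the perturbative one.
2. For $t>4c/3$ the $S$-duals of the quarks exist precisely when $|{\rm Re}\,\tau|<t\tan(\pi/N)$. They are hypermultiplets in the fundamental of $SU(2N)$, and they survive down to the self-dual point $\tau=i$.
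3. For $t>c$ the $S$-duals of the lightest W bosons are absent outside the disc $c|\tau|^2\le t$. They form as vector multiplets on its boundary. This is one of infinitely many walls, which reach arbitrarily weak coupling.
4. For $t>3$, the only magnetically charged images of the quarks and lightest W bosons in the spectrum are the dual quarks of item 2, their $T$-translates and their antiparticles.
5. For $SU(3)$, at every coupling, the only states with parallel electric and magnetic charges are images of quarks and W bosons. A given image exists precisely when the coupling $\tau'$ of its own duality frame satisfies
$$\text{W boson: }\ {\rm Im}\,\tau'>\tfrac12,\qquad\quad \text{quark: }\ {\rm Im}\,\tau'>\tfrac1{\sqrt3}\,{\rm dist}({\rm Re}\,\tau',\sqrt3\,\mathbf Z).$$

The self-duality expected in [1] therefore fails, even for $SU(3)$, while the duality passes the tests in items 2 and 3.

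The derivations rest on three standard properties of BPS states, stated in section 3. Item 5, and with it the $SU(3)$ case of item 4, also uses duality and the positivity of the protected spin character.

Section 2 describes the geometry along $\mathcal M$, and section 3 the duality transformations. Section 4 derives the mass bound. Sections 5 and 6 treat the dual quarks and the dual W bosons, section 7 the remaining images at weak coupling, and section 8 the $SU(3)$ theory. Section 9 contains our conclusions.

## 2. The theory along $\mathcal M$

Along $\mathcal M$ the Seiberg–Witten curve and differential are [6]
$$(z-1)(z-q)\,v^N=uz,\qquad \lambda=v\,\frac{dz}{z}.\tag{2.1}$$
The metric $|\lambda|$ on the $z$ sphere is flat away from four points. It has cone angle $2\pi/N$ at the full punctures $F_1,F_2$ ($z=0,\infty$), and $2\pi-2\pi/N$ at the simple punctures $P_1,P_2$ ($z=q,1$). Such spheres can be built by gluing, as in [14].

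Take the cylinder $w\in\mathbf C/2s\mathbf Z$, $0\le{\rm Im}\,w\le h$. Close each end with an isosceles triangle of base $2s$ and height $c$, whose two legs are glued to each other. The apex becomes a full puncture, and the two base corners become one simple puncture.

The differential $(dw)^N$ has the same poles as $\lambda^N$, so every such surface describes a point of $\mathcal M$. Weak coupling is $h\to\infty$. On the cylinder the $N$ branches of $\lambda$ are
$$\lambda_j=\frac{a\zeta^j}{2s}\,dw,\qquad j\in\mathbf Z_N.\tag{2.2}$$
The Higgs eigenvalues $a\zeta^j$ are the vertices of a regular polygon.

Let $\tau$ be the displacement in $w$ along an arc from $F_1$ to $P_2$ that crosses the cylinder. Then $t=h+c$, so the construction covers the half-plane $t>c$. The displacements from $P_1$ to $P_2$ across the cylinder are
$$\tau-\tau_n,\qquad \tau_n=(2n+1)s+ic,\quad n\in\mathbf Z.\tag{2.3}$$

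Let $\alpha_j$ be the circumference of the cylinder on sheet $j$. Let $\beta_j$ be the cycle that follows the arc from $F_1$ to $P_2$ on sheet $j$ and returns on sheet $j+1$. These generate the lattice of gauge charges, with $\sum\alpha_j=\sum\beta_j=0$ and
$$\langle\alpha_j,\beta_k\rangle=\delta_{j,k}-\delta_{j,k+1},\qquad\langle\alpha_j,\alpha_k\rangle=\langle\beta_j,\beta_k\rangle=0,$$
$$Z(\alpha_j)=a\zeta^j,\qquad Z(\beta_j)=-i\tau a\,\zeta^{j+1/2}.\tag{2.4}$$
The quarks have charges $\alpha_j$ and the W bosons $\alpha_j-\alpha_k$. The lightest W bosons are those with $k=j\pm1$, which for $N=3$ is all of them.

The magnetic charge of $\gamma$ is $g=\sum_j g_j\epsilon_j$, where $g_j=\langle\alpha_j,\gamma\rangle$. Thus $\beta_j$ carries the root $\epsilon_j-\epsilon_{j+1}$, which we call an edge root. Let $\sum e_j\alpha_j$ be the electric part of $\gamma$, and write $g(a)=\sum g_ja\zeta^j$, and similarly $e(a)$. Then
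$$Z(\gamma)=\frac{\tau}{2s}\,g(a)+e(a).\tag{2.5}$$

For a state whose central charge has phase $\theta$ we will use
$$b_j=\frac{e^{-i\theta}a\zeta^j}{2s},\qquad X_j=-{\rm Im}\,b_j,\tag{2.6}$$
extended linearly to $b(g)$ and $X(g)$. Every root $\rho$ has $|b(\rho)|\ge|a|$, with equality for edge roots.

## 3. Duality transformations and BPS states

The duality group is generated by [3,4]
$$T:\ \tau\to\tau+2s,\quad\alpha_j\to\alpha_j,\quad\beta_j\to\beta_j+\alpha_j-\alpha_{j+1},$$
$$S:\ \tau\to-1/\tau,\quad\alpha_j\to\beta_j,\quad\beta_j\to\alpha_{j+1}.\tag{3.1}$$
Our $\tau$ is $2s$ times the coupling $\tau_1$ of [4]. The element $x=S^2$ is central and rotates the polygon. Both generators leave $SU(2N)$ representations unchanged [1].

A fundamental domain is $|{\rm Re}\,\tau|\le s$, $|\tau|\ge1$. Its corners $\tau_0,\tau_{-1}$ are the singular limit $q\to1$. Every coupling therefore lies in the half-plane $t>c$ of some duality frame. The half-plane of the $S$-dual frame is the disc
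$$c|\tau|^2<t.\tag{3.2}$$
Duality states that the BPS indices are the same function of the coupling and of the components of the charge in every frame. It does not state that the spectrum at a fixed $\tau$ is invariant.

By the index of a gauge charge we mean its protected spin character, valued in flavor representations. We use the following three properties.

**(a) Webs [11].** A charge with non-zero index and phase $\theta$ is carried by a finite web of strings. A string labeled by the root $\epsilon_j-\epsilon_k$ is an oriented path along which $e^{-i\theta}(\lambda_j-\lambda_k)$ is positive. Reversing the orientation reverses the root. Strings may close, meet at junctions where the labels are conserved, or end at branch points. The web lifts to a cycle of class $\gamma$, and its mass $\int|\lambda_j-\lambda_k|$, summed over strings, equals $|Z(\gamma)|$. As in [12], the massless theory is the limit of small quark masses, in which the branch points move to the four punctures.

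**(b) Wall crossing [15].** The index of $\gamma$ can jump only where $\gamma$ is a sum of populated charges of equal phase, connected to each other by non-zero pairings. Such walls are locally finite. Two primitive constituents bind on the side where
$$\langle\gamma_1,\gamma_2\rangle\,{\rm Im}(\bar Z_1Z_2)>0,\tag{3.3}$$
and their relative motion then has spin $\frac12(|\langle\gamma_1,\gamma_2\rangle|-1)$.

**(c) Weak coupling [1,9,10].** As $t\to\infty$ the purely electric states are the quarks and W bosons. The states whose magnetic charge is a root $\epsilon_j-\epsilon_k$ are built on the dyons of the embedded $SU(2)$ monopole, which are flavor singlet hypermultiplets. These may be dressed by two kinds of bound modes:

- Each flavor has one fermionic mode if $X_j>0>X_k$, and none otherwise. Its charge is $\pm\alpha_j$.
- There are W boson modes for each $l$ with $X_j>X_l>X_k$. Their charge is $\pm(\alpha_j-\alpha_l)$.

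The charges of the modes are given up to multiples of $\alpha_j-\alpha_k$.

## 4. A mass bound and the electric spectrum

In sections 4–7 we take $t>c$, and we do not assume duality.

Consider a string labeled by $\rho$ inside the cylinder. By (a) it has $dw=\overline{b(\rho)}\,dr$ with $dr>0$. Its height $\eta={\rm Im}\,w$ and its mass change by
$$d\eta=X(\rho)\,dr,\qquad dM=|b(\rho)|^2dr.$$
A string that is not horizontal can therefore be oriented upwards, with $X(\rho)>0$. Its mass per unit height is $|b(\rho)|^2/X(\rho)$.

At almost every height, the labels of the strings crossing that height add up to the magnetic charge, since $g_j$ is the intersection number with $\alpha_j$. Hence a populated charge satisfies
$$g=0\quad\text{or}\quad X(g)>0.\tag{4.1}$$
Integrating over the height gives
$$|Z|\ \ge\ (t-c)\,\mu(g),\qquad \mu(g)=\min\sum_\rho\frac{|b(\rho)|^2}{X(\rho)}.\tag{4.2}$$
The minimum is over all ways of writing $g$ as a sum of roots with $X(\rho)>0$, and $\mu(0)=0$.

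On a wall the masses of the constituents add, so
$$|Z|\ \ge\ (t-c)\sum_i\mu(g_i).\tag{4.3}$$
We call the difference between the two sides the excess. The excess includes the mass of everything outside the open cylinder, of all horizontal strings, and of all purely electric constituents.

Writing $b=Y-iX$, we have $|b|^2/X=X+Y^2/X$. This function is subadditive, and strictly so for vectors that are not parallel. No three vertices of the polygon are collinear. A chain of roots $j\to l\to\dots\to k$ therefore costs strictly more than the single root $\epsilon_j-\epsilon_k$, and $\mu(\rho)=|b(\rho)|^2/X(\rho)$ for every root with $X(\rho)>0$.

A useful special case is a charge with
$$Z=(\tau-r)\,g(a)/2s,\qquad r\in\mathbf R.\tag{4.4}$$
Here $b(g)=|Z|/(\tau-r)$, so $X(g)=t|b(g)|^2/|Z|$. The Cauchy–Schwarz inequality gives $\sum|b(\rho)|^2/X(\rho)\ge(\sum|b(\rho)|)^2/X(g)$. Inserting this in (4.2) or (4.3), we get
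$$t\,|b(g)|^2\ \ge\ (t-c)\Big(\sum_\rho|b(\rho)|\Big)^2.\tag{4.5}$$
The sum runs over the minimizing roots of all the constituents. The bound does not depend on ${\rm Re}\,\tau$.

Now suppose that a purely electric charge splits on a wall. The numbers $X(g_i)$ add up to zero, so by (4.1) every $g_i$ vanishes. The constituents are then mutually local, and the index does not jump. Comparing with weak coupling, **the purely electric spectrum for $t>c$ consists exactly of the quarks and W bosons**.

## 5. The low-lying monopoles and the dual quarks

For a state with $g=\epsilon_j-\epsilon_{j+1}$, write $Z=-iwa\zeta^{j+1/2}$. Then $\mu(g)=|a||w|/{\rm Im}\,w$, and (4.2) becomes
$${\rm Im}\,w\ge t-c.\tag{5.1}$$
The bound is saturated by a straight string from $P_1$ to $P_2$. By (2.3) these strings have charges
$$M_{j,n}=\beta_j-\alpha_j-n(\alpha_j-\alpha_{j+1}),\qquad w=\tau-\tau_n.\tag{5.2}$$

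These are the undressed dyons of (c). To see this, view (2.1) as a double cover of the $v$ plane, with a short cut near each eigenvalue. Take $0<q<1$. As $z$ runs from $q$ to $1$ on sheet $j$, the point $v$ moves radially in from infinity to the outer end of the $j$-th cut, and back out.

The cycle (5.2) is therefore the lift of a path joining two neighboring cuts, which can be deformed to lie along the edge of the polygon. It vanishes when the two eigenvalues are brought together along this edge, so it is a dyon of the embedded $SU(2)$. The other values of $n$ follow by shifting the theta angle.

The signs of the modes in (c) are now fixed by (5.1). A quark mode has charge $+\alpha_j$ and raises ${\rm Im}\,w$ by $c$. A W boson mode raises it by $c-\cos\frac{(2l-2j-1)\pi}N>0$. So no dressed state has the charge $M_{j,n}$.

Moreover $M_{j,n}$ cannot decay. Its excess is zero, while any splitting would need either an electric constituent or a chain of roots. Thus **each $M_{j,n}$ is a single flavor singlet hypermultiplet throughout $t>c$**.

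We turn to the dual quark $\beta_j=M_{j,0}+\alpha_j$. Write $\tau=i|\tau|e^{-i\varphi}$, with $|\varphi|<\pi/2$. At the phase of $Z(\beta_j)$ we have
$$X_j=\frac{|a|}{2s}\sin\Big(\frac\pi N-\varphi\Big),\qquad X_{j+1}=-\frac{|a|}{2s}\sin\Big(\frac\pi N+\varphi\Big).\tag{5.3}$$

At weak coupling, the $N$-ality of $\alpha_j$ requires at least one quark mode. This mode uses up the whole difference $c$ in ${\rm Im}\,w$, so no other mode is excited. By (c) and (5.3), the charge $\beta_j$ then carries one hypermultiplet in the fundamental of $SU(2N)$ if $|\varphi|<\pi/N$, and nothing otherwise.

This result holds beyond weak coupling. If $\beta_j$ splits into two or more magnetic constituents, then (4.5) applies with at least two roots and with $|b(g)|=|a|$. This gives $t\ge4(t-c)$.

For $t>4c/3$ a wall can therefore involve only one magnetic constituent, together with quarks and W bosons. The phases of the latter do not depend on $\tau$, so all such walls are lines of constant $\varphi$. The index can then be computed at $t\to\infty$ with $\varphi$ fixed. Hence **for $t>4c/3$ the dual quarks exist precisely in the wedge**
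$$|{\rm Re}\,\tau|<t\tan\frac\pi N.\tag{5.4}$$

To test the duality we must follow these states into the disc (3.2). Take $\tau=it$ with $t\ge1$, and consider the two kinds of wall.

- A splitting into several magnetic constituents needs a vertex $l$ with $X_j>X_l>X_{j+1}$. At $\varphi=0$ this exists only for odd $N$, and it is the vertex opposite to the edge. The two chords to it have length $2\cos(\pi/2N)$ on the unit polygon. Then (4.5) gives $t\sin^2(\pi/2N)\ge t-c$, or $t\le2c/(1+c)<1$.
- With one magnetic constituent, the excess is $c|a|$. An electric constituent must have the same phase as $\beta_j$ and a non-zero pairing with it. The only candidates are W bosons along chords perpendicular to the edge at one of its ends. Their mass is $2c|a|$, which is too large.

So there is no wall between weak coupling and $\tau=i$. At this self-dual point the charge $\beta_j$ carries exactly one hypermultiplet in the fundamental of $SU(2N)$. By section 4 the same is true of $\alpha_j$, as $S$ requires.

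## 6. The dual W bosons and the walls on $\mathcal M$

Consider the charges
$$\gamma=\gamma_1+\gamma_2,\qquad\gamma_1=M_{0,n},\quad\gamma_2=-M_{-1,n'},\qquad m=n-n'\ge1.\tag{6.1}$$
From (2.4), $\langle\gamma_1,\gamma_2\rangle=-(m+1)$. For $n=0$ and $n'=-1$ we get $\gamma=\beta_0-\beta_{-1}$, the $S$-dual of a lightest W boson.

The magnetic charge is $g=\rho_1+\rho_2$, with $\rho_1=\epsilon_0-\epsilon_1$ and $\rho_2=\epsilon_0-\epsilon_{-1}$. Any decomposition of $g$ in (4.2) consists of one chain from $0$ to $1$ and one chain from $0$ to $-1$. If $\gamma$ is populated, it follows that $X(\rho_1),X(\rho_2)>0$ and $\mu(g)=\mu(\rho_1)+\mu(\rho_2)$.

Let $\theta$ be the phase of $Z(\gamma)$. Then $e^{-i\theta}Z_i=b(\rho_i)w_i$, where $w_1=\tau-\tau_n$ and $w_2=\tau-\tau_{n'}$. For $b=Y-iX$ and ${\rm Im}\,w=h$ there is an identity
$${\rm Re}(bw)=h\,\frac{|b|^2}{X}-\frac YX\,{\rm Im}(bw).$$
We apply it to both terms. The two imaginary parts are $\pm{\rm Im}(Z_1\bar Z_2)/|Z|$, and ${\rm Im}\big(\overline{b(\rho_1)}\,b(\rho_2)\big)=|a|^2\sin(2\pi/N)$. The excess is therefore
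$$|Z|-(t-c)\mu(g)=\frac{|a|^2\sin(2\pi/N)}{X(\rho_1)X(\rho_2)\,|Z|}\ {\rm Im}(Z_1\bar Z_2).\tag{6.2}$$

Now $Z_1\bar Z_2=-|a|^2\zeta\,w_1\bar w_2$. The argument of $w_1\bar w_2$ is the angle $\omega\in(0,\pi)$ that the segment from $\tau_{n'}$ to $\tau_n$ subtends at $\tau$. The excess is non-negative only if
$$\omega\ge\pi-\frac{2\pi}N.\tag{6.3}$$
Equality defines a circular arc from $\tau_{n'}$ to $\tau_n$, whose top is at $t=c+ms^2/c$. Outside this arc $\gamma$ is absent.

On the arc the excess vanishes. Any splitting of $\gamma$ must then consist of one straight string labeled $\rho_1$ and one labeled $\rho_2$, with nothing outside the cylinder. Both strings must run from $P_1$ to $P_2$, and the total charge identifies them as $\gamma_1$ and $\gamma_2$.

Each of these is a single hypermultiplet by section 5, and (3.3) holds inside the arc. Thus **just inside the arc, $\gamma$ carries exactly one flavor singlet multiplet of spin $m/2$**, times the universal half-hypermultiplet. All these arcs are genuine walls. They reach arbitrarily weak coupling as $m$ grows, and for $N=3$ they contradict the expectation of [1].

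For $n=0$ and $n'=-1$ the arc lies on the circle $c|\tau|^2=t$. So **the duals of the lightest W bosons are absent outside the disc (3.2), and form as single vector multiplets on its boundary**.

This is the second test. Duality and section 4 predict exactly one such multiplet inside the disc. We have obtained it from two semi-classical monopoles.

It also follows that the spectrum is not duality invariant at any coupling. Choose a frame with $t>c$. The lightest W bosons exist there, but their image under $T^nS$ can exist only if $c|\tau+2sn|^2\le t$. This holds for at most finitely many $n$.

## 7. The other duality images at weak coupling

We now take $N\ge4$ and consider a general word in $S$ and $T$. Charges can be written as polynomials in the rotation $x$ acting on $\alpha_0$ and $\beta_0$. The magnetic charge is then a polynomial $g(x)$.

Set $x=\zeta^k$ with $0<k<N$, and use the basis $\alpha_0,\ i\zeta^{-k/2}\beta_0$. Up to a phase in $S$, the generators (3.1) become
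$$T=\begin{pmatrix}1&\ell\\0&1\end{pmatrix},\qquad S=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad\ell=\ell_k=2\sin\frac{\pi k}N.\tag{7.1}$$
Let $A(\ell),B(\ell)$ be the first column of the word. The image of a quark has central charge $a\,(A(\ell_1)+B(\ell_1)\tau)$ up to a phase, and it has $|g(\zeta^k)|=\ell_k|B(\ell_k)|$. For the image of a lightest W boson, the charge is multiplied by $1-x$.

Let $k_*=\lfloor N/2\rfloor$, and let $\ell_*=\ell_{k_*}$, which is the longest chord of the unit polygon. Each root contributes at most $\ell_*$ to $|g(\zeta^{k_*})|$. So $g$ is a sum of at least $|g(\zeta^{k_*})|/\ell_*$ roots. Also $|b(g)|=|a||g(\zeta)|/\ell_1$. For both kinds of image, (4.5) then gives
$$t\,B(\ell_1)^2\ \ge\ (t-c)\,B(\ell_*)^2.\tag{7.2}$$
If $B(\ell_1)=0$ and $B(\ell_*)\neq0$, the state is excluded directly by (4.1).

We must compare the two values of $B$. Inequalities between an element of a triangle group and its conjugates go back to [16], but we need a uniform gap, which we now derive.

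Write $\ell=2\cos\psi$ and $[n]=\sin n\psi/\sin\psi$. Then
$$\sigma_j\equiv(TS)^jS^{-1}=\begin{pmatrix}[j]&[j+1]\\ [j-1]&[j]\end{pmatrix}.\tag{7.3}$$
Up to powers of $x$, every word is a product of $\sigma_j$'s, possibly with an extra $S$ at either end. So $B$ is, up to sign, an entry of such a product.

- For odd $N$, the angle at $\ell_k$ is $\psi=\pi/2-\pi k/N$, and it follows that $(TS)^{2N}=1$ on the charge lattice. We may take $1\le j\le2N-1$. At $\ell_*$ we have $\psi=\pi/2N$, and all entries of (7.3) are non-negative.
- For even $N$ we allow any $j\ne0$. At $\ell_*=2$ we have $[n]=n$, and all entries of each $\sigma_j$ have the same sign.

In both cases the monomials in the $[n]$ that make up $B(\ell_*)$ add without cancellation.

The factors $[n]$ that vanish at $\ell_*$ also vanish at $\ell_1$. Those equal to $\pm1$ at $\ell_*$, which we call units, equal $\pm1$ at $\ell_1$. Every other factor has absolute value at least $\ell_*$ at $\ell_*$, and at most $1/c$ at $\ell_1$. It is therefore smaller at $\ell_1$ by at least the factor $\nu=1/(c\ell_*)<1$.

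If we keep only the unit entries, each $\sigma_j$ becomes, up to signs, the identity, a matrix with one off-diagonal entry, or zero. Products of such matrices have entries of absolute value $0$ or $1$. Hence
$$|B(\ell_*)|=\varepsilon+R,\qquad|B(\ell_1)|\le\varepsilon+\nu R,\qquad\varepsilon\in\{0,1\},$$
where either $R=0$ or $R\ge\ell_*$. In the second case
$$\frac{|B(\ell_1)|}{|B(\ell_*)|}\le\frac{1+\nu\ell_*}{1+\ell_*}=\frac{1+1/c}{1+\ell_*}\le\frac{1+\sqrt2}3,\tag{7.4}$$
and (7.2) gives $t<2.9\,c$.

In the first case $|B(\ell_*)|$ is $0$ or $1$. At $\ell_*$ the matrices (7.1) generate a Hecke group, whose only projective relations are $S^2=1$ and, for odd $N$, $(TS)^{2N}=1$. Its Ford domain is bounded by the unit circles centered on $\ell_*\mathbf Z$. The elements with $B=0$ are therefore $T^n$, and those with $|B|=1$ are $T^nST^{n'}$.

The former fix the electric states, and the latter were treated in sections 5 and 6. Since $1/c<3$, we conclude that **for $t>3$ the only magnetically charged images of the quarks and lightest W bosons in the spectrum are**
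$$\pm\big(\beta_j+n(\alpha_j-\alpha_{j+1})\big),\qquad|{\rm Re}\,\tau+2sn|<t\tan\frac\pi N.\tag{7.5}$$

For a heavier W boson $\alpha_0-\alpha_k$, the $S$-image needs at least two roots and has $|b(g)|=\ell_k|a|$. By (4.5) it is absent for $t>c/\cos^2(\pi k/N)$. This gives no constraint when $k=N/2$.

## 8. The $SU(3)$ theory at all couplings

For $N=3$ we have $2s=\sqrt3$ and $c=\frac12$. The images of the fundamental domain tile the upper half-plane, and $(TS)^6=1$ on the charges. The spectrum is thus a single-valued function of $\tau$, away from the images of the corners.

In this section we use duality, and we assume that the protected spin characters have non-negative coefficients. This is the positivity property proposed in [17] and argued in [18] for theories with BPS quivers. Let $d(\gamma,\tau)$ be the sum of these coefficients over spins and flavors. Then $d=6$ for a quark and $d=2$ for a W boson.

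At a wall where the aligned charges span a lattice of rank two, the jump of $d$ towards the side (3.3) is a sum of refined Donaldson–Thomas invariants of a quiver without potential. The nodes of the quiver are the constituents, and the two-body bound states are among the terms. Davison and Mandel [19] proved that all these invariants have non-negative coefficients. So crossing to the side (3.3) can only add states.

Let $\gamma$ be purely electric. By (2.5), another charge $\gamma'$ aligns with it on a straight line in the $\tau$ plane. The ratios $g'(a)/e(a)$ and $e'(a)/e(a)$ lie in $\mathbf Q(\zeta)$, whose only real elements are rational. Two charges therefore define the same line only if they are linearly dependent modulo $\gamma$. A generic vertical line meets only walls of rank two.

For $N=3$ the central charges determine the pairing. Using $\sum g'_j=0$, we find
$$\frac{\partial}{\partial t}\,{\rm Im}\big(\bar Z(\gamma)Z(\gamma')\big)=\frac{{\rm Re}\big(\overline{e(a)}\,g'(a)\big)}{\sqrt3}=\frac{\sqrt3}2\,|a|^2\,\langle\gamma,\gamma'\rangle.\tag{8.1}$$
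In a lattice of rank two, the sign in (3.3) is the same for all independent pairs. By (8.1), the bound states always lie on the upper side of the wall. Hence
$$d(\gamma,\tau)\ \text{is a non-decreasing function of }t.\tag{8.2}$$
This is a version of the monotonicity along attractor flows [20], with the coupling in place of a modulus.

By section 4, an electric charge other than that of a quark or W boson is then absent at every coupling. It remains to see where these two disappear.

**W bosons.** The open segment from $\tau_{-1}$ to $\tau_0$ lies inside the disc (3.2). In the $S$-dual frame, a W boson is a state of the type studied in section 6, and it is absent just below this segment. By (8.2) and $T$ it is absent for all $t<\frac12$. Thus the W bosons exist precisely for
$$t>\tfrac12.\tag{8.3}$$

**Quarks.** The segment $\tau=r\tau_0$, $0<r<1$, also lies inside the disc. On it we have
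$$\alpha_j=\beta_j+(-M_{j,0}),\qquad Z(\beta_j)=r\,a\zeta^j,\qquad Z(-M_{j,0})=(1-r)\,a\zeta^j.$$
In the dual frame the first constituent is a quark, and the second is the monopole $M_{j-1,-1}$. Both exist throughout the disc, with $d=6$ and $d=1$, and their pairing is $-1$.

So $d(\alpha_j)$ increases by at least $6$ across the segment. By (8.2) it never exceeds $6$. It must be $6$ everywhere above the segment and $0$ everywhere below.

The same argument applies on $\tau=r\tau_{-1}$, with $\alpha_{j+1}=\beta_j-M_{j,-1}$. Translating by $T$, the quarks exist precisely above a zigzag:
$$t>\frac1{\sqrt3}\,{\rm dist}\big({\rm Re}\,\tau,\sqrt3\,\mathbf Z\big).\tag{8.4}$$

Finally, let $\gamma$ have parallel electric and magnetic charge vectors, with $g\neq0$. Then $e(a)/g(a)$ is rational, so $\gamma$ has the form (4.4) with $r\in\sqrt3\,\mathbf Q$. The group generated by $\tau\to\tau+\sqrt3$ and $\tau\to-1/\tau$ is conjugate to $\Gamma_0(3)$ extended by its Fricke involution. It acts transitively on $\sqrt3\,\mathbf Q\cup\{\infty\}$, so $\gamma$ is purely electric in some frame.

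We conclude that **such a charge is populated precisely when it is, up to sign, a W boson or a quark of that frame, and the coupling of that frame satisfies (8.3) or (8.4) respectively**. In the notation of section 7, the image of a W boson exists precisely when
$$|A+B\tau|^2<2t.\tag{8.5}$$

For $B\ne0$ we have $|B|\ge1$, so these discs lie in $t<2$. The region between the zigzag and the line $t=\frac12$ consists of $T$-translates of the triangle with vertices $0,\tau_{-1},\tau_0$. The map $S$ takes this triangle to the part of the wedge (5.4) outside the disc (3.2), which lies in $t>\frac12$.

A quark image can therefore exist only in the half-plane of its own frame, or as a dual quark in the half-plane of a neighboring frame. For $t>2$ the only half-plane containing $\tau$ is the electric one, so the list (7.5) holds for $N=3$ as well.

In particular, the transformation proposed in [1] gives the quarks magnetic charges equal to three times their weights. For $N=3$ it is $ST^{\pm1}S^{-1}$, up to sign. The monopoles it predicts, including the one with charges $(1,-1)$, are absent for $t>2$.

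## 9. Summary and conclusions

On the surface $\mathcal M$, the BPS spectrum of conformal $SU(N)$ SQCD depends on the coupling for every $N\ge3$. Each duality frame has a region in which its own quarks and W bosons are stable. For $N=2$ we have $c=0$, and this region is the whole upper half-plane, which is why the $SU(2)$ spectrum is self-dual. For $N\ge3$ it is smaller, and the duality can be tested where the regions of two frames overlap. There we found the dual quarks and the lightest dual W bosons, with the required multiplicities, spins and $SU(2N)$ representations.

Of the infinitely many images of these particles, only the finite set (7.5) exists at weak coupling. For $SU(3)$, equations (8.3) and (8.4) give the domain of every image, and there are no other states with parallel electric and magnetic charges.

Two problems remain for $N\ge4$. We have not classified the images of the heavier W bosons. We also have no complete list at $t\le3$, because the identity (8.1) is special to $N=3$. For all $N$, the states with non-parallel charges are known here only in the families of sections 5 and 6.

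## References

[1] O. Aharony and S. Yankielowicz, "Exact electric-magnetic duality in N=2 supersymmetric QCD theories", hep-th/9601011.

[2] N. Seiberg and E. Witten, "Monopoles, duality and chiral symmetry breaking in N=2 supersymmetric QCD", hep-th/9408099.

[3] J. A. Minahan and D. Nemeschansky, "N=2 super Yang-Mills and subgroups of SL(2,Z)", hep-th/9601059; J. A. Minahan, "Duality symmetries for N=2 supersymmetric QCD with vanishing beta function", hep-th/9806246.

[4] S. K. Ashok, E. Dell'Aquila, A. Lerda and M. Raman, "S-duality, triangle groups and modular anomalies in N=2 SQCD", arXiv:1601.01827.

[5] P. C. Argyres and N. Seiberg, "S-duality in N=2 supersymmetric gauge theories", arXiv:0711.0054.

[6] D. Gaiotto, "N=2 dualities", arXiv:0904.2715.

[7] M. Cederwall and M. Holm, "Monopole and dyon spectra in N=2 SYM with higher rank gauge groups", hep-th/9603134.

[8] F. Ferrari, "The dyon spectra of finite gauge theories", hep-th/9702166.

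[9] M. Henningson, "Discontinuous BPS spectra in N=2 gauge theory", hep-th/9510138.

[10] C. Fraser and T. J. Hollowood, "On the weak coupling spectrum of N=2 supersymmetric SU(n) gauge theory", hep-th/9610142; M. Stern and P. Yi, "Counting Yang-Mills dyons with index theorems", hep-th/0005275; H.-Y. Chen, N. Dorey and K. Petunin, "Moduli space and wall-crossing formulae in higher-rank gauge theories", arXiv:1105.4584.

[11] D. Gaiotto, G. W. Moore and A. Neitzke, "Spectral networks", arXiv:1204.4824.

[12] L. Hollands and A. Neitzke, "BPS states in the Minahan-Nemeschansky E6 theory", arXiv:1607.01743.

[13] O. Kidwai and G. Tahar, "Spectral networks, finite webs, and the $T_3$ cubic differential", arXiv:2610.23752.

[14] W. P. Thurston, "Shapes of polyhedra and triangulations of the sphere", math/9801088.

[15] M. Kontsevich and Y. Soibelman, "Stability structures, motivic Donaldson-Thomas invariants and cluster transformations", arXiv:0811.2435; F. Denef and G. W. Moore, "Split states, entropy enigmas, holes and halos", hep-th/0702146.

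[16] P. Cohen and J. Wolfart, "Modular embeddings for some non-arithmetic Fuchsian groups", Acta Arith. 56 (1990) 93.

[17] D. Gaiotto, G. W. Moore and A. Neitzke, "Framed BPS states", arXiv:1006.0146.

[18] M. Del Zotto and A. Sen, "About the absence of exotics and the Coulomb branch formula", arXiv:1409.5442.

[19] B. Davison and T. Mandel, "Strong positivity for quantum theta bases of quantum cluster algebras", arXiv:1910.12915.

[20] F. Denef, "Supergravity flows and D-brane stability", hep-th/0005049.
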